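\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Pf}{\operatorname{Pf}}
\title{Real Principal-Minor Detectors: Rigidity and Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A real detector of a symmetric binary matrix \(A\) is a real matrix
with the same \(0/1\) principal minors. We prove that \(A\) has a real
detector as soon as the two-term Wick relations of its parity lift are
solvable in some abelian group with \(-1\ne1\). Thus detectability is
a linear condition over \(\Ftwo\), and a binary even delta-matroid is
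regular if it is orientable or representable over any one field of
characteristic other than two. This extends Tutte's theorem on
regular matroids and removes an excluded-minor hypothesis from a
theorem of Jin and Kim. If the graph of the lift is prime, its
representations over each field, and the Hurwitz stable polynomials
with positive coefficients that it supports, are unique up to
rescaling. For bipartite graphs we give a linear system of polynomial
size. It places the recognition of regular binary matroids and of
totally unimodular matrices in deterministic \(\mathrm{NC}^2\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

Matrix--Quasi-tree theorems count the spanning quasi-trees of a ribbon
graph by a determinant. They hold for orientable ribbon graphs
\cite{MMN} and for pseudo-orientable ones \cite{DK}, whereas the
general counting problem is \(\#\mathrm P\)-complete \cite{Whistler}.
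Deng and Zhang \cite{DZ} proved Whistler's conjecture that a bouquet
has such a theorem exactly when the parity lift of its delta-matroid
is regular. Their result holds for all symmetric binary matrices. It
leads to the problem of characterizing, and deciding, regularity of a
binary even delta-matroid.

For binary matroids, one representation over a field of characteristic
other than two forces regularity \cite{Tutte}. Representations are
unique up to rescaling, and so are the stable polynomials supported on
the bases \cite{BG}. These facts rest on the Pl\"ucker relations having
three terms, of which at most two are nonzero in a binary matroid.

For even delta-matroids the relations have four terms, and all four
can be nonzero. Indeed, the binary delta-matroid of the graph \(K_4\)
has infinitely many inequivalent real representations. Geelen proved
that representability over \(\Ftwo\) and \(\mathbb F_3\) forces
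regularity \cite[Theorem~4.13]{Geelen}. Jin and Kim replaced
\(\mathbb F_3\) by an ordered field, or by an orientation, under the
hypothesis that a certain four-element minor is absent
\cite[Section~1]{JK}. Bouchet, Cunningham, and Geelen proved
uniqueness of principally unimodular signings of prime graphs
\cite{BCG}. We show that in a prime graph the relations with two
nonzero terms determine all the others. This gives each of the three
matroid facts for binary even delta-matroids.

All index sets are finite. We write \(M[X]\) for a principal submatrix
and \(\det_2\) for the determinant over \(\Ftwo\), read as \(0\) or
\(1\). An alternating binary matrix \(H\) on \(V\) is identified with
its graph \(G\). A set \(X\) is feasible if \(\det_2H[X]=1\), and the
feasible sets form the even delta-matroid \(D(G)\). A PU signing of
\(G\) is a skew-symmetric \(\{0,\pm1\}\)-matrix that reduces to \(H\)
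and has all principal minors in \(\{0,1\}\). The delta-matroid
\(D(G)\) is regular exactly when \(G\) has a PU signing
\cite[Section~2.3]{DZ}.

\begin{definition}
Let \(A=A^T\in\Ftwo^{E\times E}\), let \(t\) be its diagonal, and let
\(p\notin E\). The lift of \(A\) is the alternating matrix
\[
 A^\sharp=\begin{pmatrix}A+tt^T&t\\t^T&0\end{pmatrix}
\]
on \(E\cup\{p\}\). A real detector of \(A\) is a real matrix \(M\)
with \(\det M[X]=\det_2A[X]\) for all \(X\subseteq E\).
\end{definition}

Fix a linear order on \(V\). Let \(Y,Z\subseteq V\) have odd size, with
\(Y\triangle Z=\{z_1<z_2<z_3<z_4\}\). The principal Pfaffians
\(\varphi(X)=\Pf K[X]\) of a skew-symmetric matrix satisfy the Wick
relation \cite{DWpf}
\begin{equation}\label{eq:wick}
 \sum_{m=1}^4(-1)^m\varphi(Y\triangle\{z_m\})\,\varphi(Z\triangle\{z_m\})=0.
\end{equation}
We call the eight sets in \eqref{eq:wick} a face, and the four signed
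products its terms.

\begin{definition}
Let \(\Gamma\) be a multiplicative abelian group with a distinguished
element, written \(-1\), whose square is \(1\). A
\(\Gamma\)-weighting of \(G\) is a function \(\varphi\) from the
feasible sets to \(\Gamma\), extended by \(0\), with the following
property: if exactly two terms of a face are nonzero, then each is
\(-1\) times the other.
\end{definition}

An orientation of \(D(G)\) assigns signs to the feasible sets so that
every Wick relation with a nonzero term has terms of both signs
\cite{Wenzel,JK}. In particular, it is a \(\{1,-1\}\)-weighting.

\begin{theorem}\label{thm:main}
Let \(A=A^T\in\Ftwo^{E\times E}\) have diagonal \(t\). The following
conditions are equivalent.
\begin{enumerate}
\item The matrix \(A\) has a real detector.
\item Over some field of characteristic other than two, there are a
 skew-symmetric matrix \(K\) and a column \(u\) such that
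 \(\det(K+uu^T)[X]\ne0\) exactly when \(\det_2A[X]=1\).
\item The delta-matroid \(D(A^\sharp)\) has an orientation.
\item There is an integer skew-symmetric \(K\) with
 \(\det(K+tt^T)[X]\equiv\det_2A[X]\pmod 8\) for all \(X\subseteq E\).
\item The graph \(A^\sharp\) has a \(\Gamma\)-weighting for some
 \(\Gamma\) in which \(-1\ne1\).
\end{enumerate}
\end{theorem}

For \(\Gamma=\{1,-1\}\), condition 5 is a system of linear equations
over \(\Ftwo\), with one unknown for each feasible set. Our second
result gives a system of polynomial size for bipartite graphs. In that
case a PU signing amounts to a totally unimodular signing of the
biadjacency matrix.

\begin{theorem}\label{thm:linear}
From a binary matrix \(B\) with \(N\) rows and columns in total, one
can write down a system of \(O(N^{12})\) linear equations over
\(\Ftwo\) whose solutions project onto the totally unimodular signings
of \(B\). Total unimodularity of an integer matrix, and regularity of
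the matroid of a binary matrix, can be decided in deterministic
\(\mathrm{NC}^2\).
\end{theorem}

Linear systems of this kind were found for circle graphs by Naji
\cite{Naji} and for graphic matroids by Geelen and Gerards \cite{GG}.
The classical tests for total unimodularity compute Seymour's
decomposition \cite{Seymour,Truemper}. We use the decomposition only
to prove that the system is solvable.

Section~\ref{sec:cliques} treats faces with four nonzero terms, using
the blocking sequences of \cite{BCG}. Section~\ref{sec:rigidity}
proves a rigidity lemma in the spirit of the Tutte group of Dress and
Wenzel \cite{DWtutte}. Theorem~\ref{thm:main} follows in
Section~\ref{sec:main}. Section~\ref{sec:polynomials} treats stable
polynomials, and Section~\ref{sec:linear} proves
Theorem~\ref{thm:linear}. We do not settle the question of Deng and
Zhang whether Hurwitz stability implies detectability, nor the
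complexity of detectability in general; see
Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Lifts and detectors}

For \(X\subseteq E\), let \(\alpha(X)\) be the even one of the sets
\(X\) and \(X\cup\{p\}\). For skew-symmetric \(K\) and a column \(u\),
put \(L=\left(\begin{smallmatrix}K&u\\-u^T&0\end{smallmatrix}\right)\).
Over every commutative ring,
\begin{equation}\label{eq:border}
 \det(K+uu^T)[X]=\det L[\alpha(X)]=(\Pf L[\alpha(X)])^2
\end{equation}
\cite[Lemma~2.29]{DK}. In particular, the feasible sets of
\(A^\sharp\) are the sets \(\alpha(X)\) with \(\det_2A[X]=1\). We use
the following form of \cite[Theorem~1]{DZ}: \(A\) has a real detector
if and only if \(A^\sharp\) has a PU signing, and it then has a
detector \(K+tt^T\) with \(K\) integer skew-symmetric.

\subsection{Pivots and faces}

Write \(K*X\) for the principal pivot transform, in the convention of
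\cite[Section~2.2]{DZ}. It preserves skew-symmetry and satisfies
\[
 (K*X)*Y=K*(X\triangle Y),\qquad
 \det(K*X)[Y]=\det K[X\triangle Y]/\det K[X].
\]
We abbreviate \(\{i,j\}\) to \(ij\). If \(K'=K*bc\), then
\(K'_{bc}=-1/K_{bc}\), and for distinct \(i,j\notin\{b,c\}\),
\begin{equation}\label{eq:pivot}
 K'_{ib}=\frac{K_{ic}}{K_{bc}},\qquad
 K'_{ic}=-\frac{K_{ib}}{K_{bc}},\qquad
 K'_{ij}=K_{ij}+\frac{K_{ib}K_{cj}-K_{ic}K_{bj}}{K_{bc}}.
\end{equation}

For feasible \(X\), let \(G*X\) be the graph of \(H*X\). Its edges are
the pairs \(ij\) with \(X\triangle ij\) feasible. A nonsingular
alternating matrix of positive order has a nonzero entry, so every
feasible set is reached from \(\varnothing\) by pivots on edges.
Reading \eqref{eq:wick} over \(\Ftwo\) shows that each face has zero,
two, or four nonzero terms in any weighting.

Let \(\mathbf K\) be the generic skew-symmetric matrix on \(V\). For
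even \(X\), the determinant formula gives signs \(\sigma_X(i,j)\) with
\[
 (\mathbf K*X)_{ij}
 =\sigma_X(i,j)\,\Pf\mathbf K[X\triangle ij]/\Pf\mathbf K[X].
\]
For a weighting \(\varphi\) and a feasible \(X\), define the
skew-symmetric array
\[
 W^X_{ij}=\sigma_X(i,j)\,\varphi(X\triangle ij)/\varphi(X).
\]
Its support is \(G*X\).

\begin{lemma}\label{lem:local}
Let \(X\) be feasible and put \(W=W^X\).
\begin{enumerate}
\item Up to a common factor, the terms of the face through \(X\) on
 four indices \(i,j,k,l\) are
 \[
  \pm\varphi(X\triangle ijkl)/\varphi(X),\qquad
  W_{ij}W_{kl},\qquad -W_{ik}W_{jl},\qquad W_{il}W_{jk}.
 \]
\item If \(i,j,k,l\) is a cycle of \(G*X\) and \(ik\) is not an edge,
 then \(W_{ij}W_{kl}=W_{il}W_{kj}\).
\item Let \(bc\) be an edge of \(G*X\). The arrays \(W\) and
 \(W^{X\triangle bc}\) satisfy the first two formulas in
 \eqref{eq:pivot}, and the formula for the entry \(bc\). Up to a common
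 factor, the third formula is the Wick relation of the face through
 \(X\) on \(b,c,i,j\).
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the Pfaffian of \((\mathbf K*X)[ijkl]\) gives a linear
relation among the four products of Pfaffians of \(\mathbf K\) on the
face. The matrix \(\mathbf K*X\) is again generic, so this relation is
unique up to a scalar. It is therefore \eqref{eq:wick}. This identifies
the signs in part 1, and likewise those in the third formula of
\eqref{eq:pivot}. The other pivot formulas are identities between
monomials in the values of \(\varphi\), with signs fixed by the generic
case. In part 2, two terms are nonzero and a third is zero. Hence the
fourth is zero, and \(W_{ij}W_{kl}=-W_{il}W_{jk}\).
\end{proof}

A rescaling replaces \(\varphi(X)\) by
\(c\,\varphi(X)\prod_{i\in X}x_i\), with \(c,x_i\in\Gamma\). It
multiplies the four terms of a face by the same factor, so it takes
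weightings to weightings. The restriction of a weighting to an induced
subgraph is also a weighting.

\subsection{Splits}

A split of \(G\) is a partition \((V_1,V_2)\) of \(V\) with
\(|V_1|,|V_2|\ge2\) and \(\operatorname{rank}H[V_1,V_2]\le1\). A graph
is prime if it is connected and has no split. Pivoting preserves the
rank of every cut \cite{Oum}, so it preserves connectivity and
primeness.

Suppose that \(G\) is connected and has a split \((V_1,V_2)\). Choose
an edge \(v_1v_2\) with \(v_i\in V_i\). Put
\(G_1=G[V_1\cup\{v_2\}]\) and \(G_2=G[V_2\cup\{v_1\}]\). Given
skew-symmetric signings \(L_1,L_2\) of these smaller graphs, form the
signing
\[
 L=\begin{pmatrix}L_1[V_1]&ab^T\\-ba^T&L_2[V_2]\end{pmatrix}
\]
of \(G\), where \(a=L_1[V_1,\{v_2\}]\) and \(b=L_2[V_2,\{v_1\}]\).
The cross block has rank one. Hence, for \(X_i\subseteq V_i\),
\begin{equation}\label{eq:split}
 \pm\Pf L[X_1\cup X_2]=
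 \begin{cases}
  \Pf L_1[X_1]\,\Pf L_2[X_2],&|X_1|,|X_2|\text{ even},\\
  \Pf L_1[X_1\cup\{v_2\}]\,\Pf L_2[X_2\cup\{v_1\}],&|X_1|,|X_2|\text{ odd}.
 \end{cases}
\end{equation}
Thus \(G\) has a PU signing if \(G_1\) and \(G_2\) do, as in
\cite{BCG}.

\section{Four-element cliques in prime graphs}\label{sec:cliques}

Let \(\varphi\) be a weighting of \(G\), and let \(\{i,j,k,l\}\) be a
clique of \(G*X\). Call the partition \(ij|kl\) balanced if
\[
 W^X_{ik}W^X_{jl}=W^X_{il}W^X_{jk}.
\]
This says that two of the last three terms in
Lemma~\ref{lem:local}(1) are negatives of each other. The three
partitions correspond to the three pairs of these terms. Multiplying a
row and the corresponding column of \(W^X\) by an element of
\(\Gamma\) does not affect balance.

\begin{lemma}\label{lem:blocking}
Let \(G\) be prime, let \(X\) be feasible, and let \(\{1,2,3,4\}\) be a
clique of \(G*X\). Then \(13|24\) or \(14|23\) is balanced.
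\end{lemma}

\begin{proof}
In this proof \(H\) denotes the matrix of \(G*X\), and \(W=W^X\). A
vertex \(w\) outside the clique is a source if \(H_{w1}\ne H_{w2}\),
and a sink if \(H_{w3}\ne H_{w4}\). Call a sequence
\(w_1,\ldots,w_m\) of distinct vertices outside the clique blocking if
\(w_1\) is its only source, \(w_m\) is its only sink, and, for
\(i<j\),
\begin{equation}\label{eq:blocking}
 H_{w_iw_j}+H_{w_i3}H_{1w_j}=
 \begin{cases}1,&j=i+1,\\0,&j>i+1.\end{cases}
\end{equation}

\emph{A blocking sequence exists.}
On the vertices outside the clique, draw an arc \(w\to w'\) when
\(H_{ww'}\ne H_{w3}H_{1w'}\). Suppose that no sink is reachable from a
source. Let \(V_1\) consist of \(1\), \(2\), and the vertices reachable
from sources. Then \(H_{ww'}=H_{w3}H_{1w'}\) for all \(w\in V_1\) and
\(w'\notin V_1\). This gives a split, contrary to primeness. A
shortest directed path from a source to a sink is blocking.

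We now induct on \(m\), allowing \(X\) and the clique to vary. The
definition of a blocking sequence and the conclusion are both
invariant under exchanging \(1\) with \(2\), or \(3\) with \(4\). Put
\(w=w_1\). We may assume that \(H_{w1}=1\) and \(H_{w2}=0\).

\emph{One vertex.}
If \(m=1\), we may also assume that \(H_{w3}=1\) and \(H_{w4}=0\).
Apply Lemma~\ref{lem:local}(2) to the cycles \(w,1,2,3\) and
\(w,1,4,3\). We obtain
\[
 W_{21}/W_{23}=W_{w1}/W_{w3}=W_{41}/W_{43},
\]
so \(13|24\) is balanced.

\emph{Replacing a vertex.}
Suppose that \(m\ge2\) and \(H_{w3}=H_{w4}=1\). For distinct
\(k,l\in\{1,3,4\}\), Lemma~\ref{lem:local}(2) applies to the cycle
\(w,k,2,l\). Thus rows \(w\) and \(2\) of \(W\) are proportional on
\(\{1,3,4\}\). Replacing \(2\) by \(w\) therefore gives a clique with
the same balanced partitions. By \eqref{eq:blocking}, among
\(w_2,\ldots,w_m\) only \(w_2\) is adjacent to exactly one of \(1,w\).
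So \(w_2,\ldots,w_m\) is blocking for the new clique, and induction
applies.

\emph{Pivoting.}
Suppose that \(m\ge2\) and \(H_{w3}=H_{w4}=0\). Within the clique and
the sequence, the neighbours of \(w\) are \(1\) and \(w_2\). Pivot on
\(1w\), and denote the new matrices by \(H'\) and \(W'\). By
Lemma~\ref{lem:local}(3), for distinct \(i,j\in\{2,3,4\}\),
\[
 W'_{ij}=W_{ij},\qquad W'_{iw}=-W_{i1}/W_{1w}.
\]
The first identity holds because its face has exactly two nonzero
terms. Hence replacing \(1\) by \(w\) gives a clique with the same
balanced partitions.

On the set \(U=\{2,3,4,w_2,\ldots,w_m\}\) we have \(H'_{wi}=H_{1i}\).
The only other changes within \(U\) are
\(H'_{w_2i}=H_{w_2i}+H_{1i}\) for \(i\ne w_2\). Thus \(w_2\) is the
only source among \(w_2,\ldots,w_m\), and \(w_m\) is still the only
sink. For \(j\ge3\),
\[
 H'_{w_2w_j}+H'_{w_23}H'_{ww_j}
 =H_{w_2w_j}+H_{1w_j}+(H_{w_23}+1)H_{1w_j}
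 =H_{w_2w_j}+H_{w_23}H_{1w_j}.
\]
The remaining instances of \eqref{eq:blocking} are unchanged. So
\(w_2,\ldots,w_m\) is blocking, and induction applies.
\end{proof}

\begin{corollary}\label{cor:four}
Let \(\varphi\) be a \(\Gamma\)-weighting of a prime graph. If a face
has four nonzero terms, then they are \(\gamma,\gamma,-\gamma,-\gamma\)
in some order, for some \(\gamma\in\Gamma\).
\end{corollary}

\begin{proof}
Let \(X\) be any set in the face. The four indices of the face form a
clique of \(G*X\). By Lemma~\ref{lem:blocking}, for each of its three
partitions one of the other two is balanced. So at least two are
balanced. The three terms not involving \(\varphi(X)\) are therefore
\(\gamma,-\gamma,\gamma\) in some order. Varying \(X\), we see that any
three of the four terms have this form. Hence all four agree up to
sign. If \(-1\ne1\), no three are equal.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

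The next lemma does not require primeness.

\begin{lemma}\label{lem:rigid}
Let \(G\) be connected, and let \(\Delta\) be an abelian group in which
every element is a square. Let \(\omega\) map the feasible sets to
\(\Delta\). Suppose that, on each face, all the nonzero products
\(\omega(Y\triangle\{z_m\})\,\omega(Z\triangle\{z_m\})\) are equal.
Then \(\omega\) is a rescaling of the constant function \(1\).
\end{lemma}

\begin{proof}
We induct on \(|V|\), the one-vertex case being trivial. Choose \(v\)
so that \(G_0=G-v\) is connected. After rescaling, \(\omega=1\) on the
feasible sets of \(G_0\). Below, \(B\) and \(B'\) denote such sets. For
a neighbour \(e\) of \(v\) in \(G*B\), put
\[
 \lambda_B(e)=\omega(B\triangle ev).
\]
Every feasible set \(S\) containing \(v\) has the form
\(B\triangle ev\), because \(v\) has a neighbour in \(G*S\).

\emph{Two consequences of the hypothesis.}
Let \(e,f\) be distinct neighbours of \(v\) in \(G*B\). If they have a
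common neighbour \(z\ne v\), the face on \(v,e,f,z\) gives
\begin{equation}\label{eq:common}
 \lambda_B(e)=\lambda_B(f).
\end{equation}

Next, fix \(\Lambda\subseteq\Delta\). Let \(a_B\) be the binary
indicator column of the vertices \(e\) for which \(\lambda_B(e)\) is
defined and belongs to \(\Lambda\). Let \(H\) be the matrix of
\(G_0*B\), let \(bc\) be an edge of this graph, and put
\(B'=B\triangle bc\). Then \(a_{B'}(b)=a_B(c)\) and
\(a_{B'}(c)=a_B(b)\). For any other \(e\), the face on \(v,e,b,c\) has
an even number of nonzero products, and they are all equal. Therefore
\begin{equation}\label{eq:column}
 a_{B'}(e)=a_B(e)+a_B(b)H_{ce}+a_B(c)H_{be}.
\end{equation}
These are the pivot formulas for an extra column. So \(a_B\) is the
last column obtained by bordering the matrix of \(G_0\) with
\(a_\varnothing\) and pivoting on \(B\). In particular,
\(a_B=0\) if and only if \(a_\varnothing=0\).

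It follows that if \(\lambda_\varnothing\) is constant, then all
\(\lambda_B\) equal that constant, and rescaling at \(v\) finishes the
proof. Suppose that \(\lambda_\varnothing\) is not constant, and fix
one of its values \(\gamma\). Let \(P_B\) and \(Q_B\) be the supports
of \(a_B\) for \(\Lambda=\{\gamma\}\) and
\(\Lambda=\Delta\setminus\{\gamma\}\), respectively. These sets are
disjoint and nonempty. By \eqref{eq:common}, no vertex of \(G_0*B\) has
a neighbour in both. We show that \(G_0\) is bipartite, with
\(P_\varnothing\) and \(Q_\varnothing\) on opposite sides.

\emph{If \(e\in P_B\cap Q_{B'}\), then \(e\in B\triangle B'\).}
Suppose not, and choose a counterexample with \(Z=B\triangle B'\) as
small as possible. Work in \(G_0*B\), with matrix \(H\). Let \(N\) be
the set of neighbours of \(e\), and let \(q\) be the indicator column
of \(Q_B\). The matrix \(H[Z]\) is nonsingular. Since
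\(e\in Q_{B'}\setminus Q_B\), the pivot formula gives
\begin{equation}\label{eq:schur}
 H[\{e\},Z]\,H[Z]^{-1}q[Z]=1.
\end{equation}

For every edge \(bc\) inside \(Z\), minimality gives
\(e\notin P_{B\triangle bc}\). By \eqref{eq:column}, one end of \(bc\)
lies in \(P_B\) and the other lies in \(N\). By \eqref{eq:schur}, there
is a vertex in \(Z\cap Q_B\). It is on an edge inside \(Z\) and is not
in \(P_B\), so it lies in \(N\). Thus \(e\) has a neighbour in \(Q_B\),
and hence \(N\cap P_B=\varnothing\).

The graph on \(Z\) has no isolated vertex. It is therefore bipartite,
with sides \(Z\cap P_B\) and \(Z\cap N\). Both vectors in
\eqref{eq:schur} are supported on the second side, and the block of
\(H[Z]^{-1}\) on that side is zero. This contradicts \eqref{eq:schur}.

\emph{Moving \(P_B\) towards a vertex or an edge.}
Let \(T\) be one vertex of \(G_0\), or the two ends of an edge. We
claim that there is a feasible \(B\), disjoint from \(T\), such that
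\(T\) induces the same graph in \(G_0*B\) and is at distance at most
one from \(P_B\).

Start with \(B=\varnothing\), and take a shortest path
\(u_0,\ldots,u_m\) from \(P_B\) to \(T\). If \(m\ge2\), pivot on
\(u_0u_1\). By \eqref{eq:column}, the new set \(P_B\) contains \(u_2\).
The vertex \(u_0\) has no neighbour in \(T\cup\{u_2,\ldots,u_m\}\), so
the graph on this set is unchanged. The distance decreases, and the
claim follows. The same argument applies to \(Q_B\).

\emph{The bipartition.}
Call \(z\) \(P\)-outer if \(z\in P_B\) for some \(B\) not containing
\(z\), and \(P\)-inner if \(z\in P_B\) for some \(B\) containing \(z\).
Define \(Q\)-outer and \(Q\)-inner in the same way. If \(z\notin B\)
has a neighbour \(u\in P_B\) in \(G_0*B\), then
\(z\in P_{B\triangle uz}\), so \(z\) is \(P\)-inner. By the preceding
claim, every vertex is therefore \(P\)-outer or \(P\)-inner, and
likewise for \(Q\). No vertex is both \(P\)-outer and \(Q\)-outer, or
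both \(P\)-inner and \(Q\)-inner. Hence each vertex is outer for
exactly one of \(P,Q\), and inner for exactly the other.

Suppose that two adjacent vertices of \(G_0\) are \(P\)-outer. Apply
the claim to this edge. One of its ends then has a neighbour in
\(P_B\), so it is \(P\)-inner, a contradiction. The same holds for
\(Q\). Thus the \(P\)-outer and \(Q\)-outer vertices form the required
bipartition.

This holds for each value \(\gamma\), and the bipartition \((R,C)\) of
the connected graph \(G_0\) is unique. So \(\lambda_\varnothing\) has
one value \(\gamma\) on \(R\) and one value \(\gamma'\) on \(C\). Choose
\(x\) with \(x^2=\gamma'/\gamma\), and multiply \(\omega(X)\) by
\(x^{|X\cap R|-|X\cap C|}\). This does not change \(\omega\) on the
feasible sets of \(G_0\), and it makes \(\lambda_\varnothing\)
constant.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{theorem}\label{thm:weighting}
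Let \(\varphi\) be a \(\Gamma\)-weighting of a graph \(G\).
\begin{enumerate}
\item If \(-1=1\), the group \(\Gamma\) is divisible, and \(G\) is
 prime, then \(\varphi\) is a rescaling of the constant function \(1\).
\item If \(-1\ne1\), then \(G\) has a PU signing.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Corollary~\ref{cor:four} and
Lemma~\ref{lem:rigid}.

For part 2, induction on \(|V|\), direct sums, and \eqref{eq:split}
reduce us to prime \(G\). Embed \(\Gamma\) in a divisible abelian
group. The image of \(\varphi\) in \(\Gamma/\{1,-1\}\) is a weighting
to which part 1 applies. After rescaling, \(\varphi\) therefore takes
values in \(\{1,-1\}\). Regard these values as integers. By the
definition of a weighting and Corollary~\ref{cor:four}, the terms of
every face now sum to zero in \(\mathbb Z\).

By Lemma~\ref{lem:local}(3), \(W^{X\triangle bc}=W^X*bc\) for every
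feasible \(X\) and every edge \(bc\) of \(G*X\). Put
\(L=W^\varnothing\). Each edge pivot has determinant \(1\), so
\(L*X=W^X\) and \(\det L[X]=1\) for all feasible \(X\).

Suppose that \(\det L[Y]\ne0\), and let \(X\) be a maximal feasible
subset of \(Y\). Then \(W^X[Y\setminus X]\) is nonsingular. If
\(X\ne Y\), it has a nonzero entry, which extends \(X\) to a larger
feasible subset of \(Y\). Hence \(Y\) is feasible, and \(L\) is a PU
signing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume condition 1. An integer detector \(K+tt^T\) gives conditions 2
and 4. The principal Pfaffians of a PU signing of \(A^\sharp\) give
condition 3.

Condition 3 implies condition 5 directly. Under condition 2, form the
bordered matrix \(L\) in \eqref{eq:border}. Its principal Pfaffians
are nonzero exactly on the feasible sets of \(A^\sharp\), and they
satisfy \eqref{eq:wick}. They form a weighting in the multiplicative
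group of the field. Under condition 4, the principal Pfaffians of \(L\)
are odd on feasible sets and divisible by \(4\) on all other sets.
Their residues form a weighting in \((\mathbb Z/4\mathbb Z)^\times\).

Finally, condition 5 gives a PU signing of \(A^\sharp\) by
Theorem~\ref{thm:weighting}, and hence a real detector of \(A\).
\end{proof}

The modulus \(8\) cannot be lowered to \(4\). By \eqref{eq:border},
every integer skew-symmetric \(K\) that reduces to \(A+tt^T\) satisfies
the congruences modulo \(4\).

\begin{corollary}\label{cor:tutte}
For a binary even delta-matroid, the following are equivalent:
regularity, orientability, and representability by a skew-symmetric
matrix over some field of characteristic other than two.
\end{corollary}

\begin{proof}
All three properties are invariant under twisting, so we may take the
delta-matroid to be \(D(G)\). A PU signing gives the last two
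properties, and each of them gives a weighting with \(-1\ne1\).
\end{proof}

\begin{corollary}\label{cor:unique}
Let \(G\) be prime. If skew-symmetric matrices \(K,K'\) with zero
diagonal represent \(D(G)\) over a field \(\mathbb F\), then
\(K'=SKS\) for a diagonal matrix \(S\) over \(\overline{\mathbb F}\).
\end{corollary}

\begin{proof}
The ratio \(\Pf K'[X]/\Pf K[X]\) is a weighting in
\(\overline{\mathbb F}^{\times}\) with distinguished element \(1\). By
Theorem~\ref{thm:weighting}, it equals \(\prod_{i\in X}x_i\) for
suitable \(x_i\). Take \(|X|=2\).
\end{proof}

\section{Generating polynomials}\label{sec:polynomials}

Put \(Q_A(\mathbf x)=\sum_X\det_2A[X]\prod_{i\in X}x_i\), and define
\(Q_G\) in the same way. A polynomial is Hurwitz stable if it has no
zero whose coordinates all have positive real part. For multiaffine
polynomials, this property is preserved by the following operations,
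unless the result is zero: positive rescaling, limits, setting a
variable to zero, taking the coefficient of a variable, and replacing
\(f\) by \(x_if|_{x_i\to1/x_i}\) \cite[Section~2]{COSW}.

For binary matroids, the next result is due to Br\"and\'en and
Gonz\'alez D'Le\'on \cite{BG}.

\begin{theorem}\label{thm:stable}
Let \(f=\sum_Xa_X\prod_{i\in X}x_i\) be Hurwitz stable, where
\(a_X>0\) if \(\det_2A[X]=1\) and \(a_X=0\) otherwise. Then \(Q_A\) is
Hurwitz stable. If \(A^\sharp\) is prime, there are positive numbers
\(c\) and \(\mu_i\) such that
\(a_X=c\prod_{i\in\alpha(X)}\mu_i\) whenever \(\det_2A[X]=1\).
\end{theorem}

\begin{proof}
\emph{Passing to the lift.}
Write \(f=f_0+f_1\), separating even and odd degrees. Let \(\mathbf x\)
have coordinates with positive real part. The polynomial
\(s\mapsto f(i\operatorname{Im}\mathbf x+s\operatorname{Re}\mathbf x)\)
has no zero with positive real part. Its modulus at \(-1\) is therefore
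at most its modulus at \(1\). Since \(f\) has real coefficients, this
gives \(|f_0-f_1|\le|f_0+f_1|\) at \(\mathbf x\), that is,
\(\operatorname{Re}(f_0\overline{f_1})\ge0\). As \(f_0,f_1\) do not
both vanish there, \(\widehat f=f_0+x_pf_1\) is Hurwitz stable. Its
support is \(D(A^\sharp)\).

\emph{The coefficients form a weighting.}
Consider a face with exactly two nonzero terms. By the operations
above, we may assume that the polynomial has four variables, with
coefficients \(b_X\) satisfying
\[
 b_\varnothing b_{1234}\ne0,\qquad b_{12}b_{34}\ne0,\qquad
 b_{13}b_{24}=b_{14}b_{23}=0.
\]
At most two of \(b_{13},b_{24},b_{14},b_{23}\) are nonzero, and any two
that are share an index. After relabelling, \(b_{13}=b_{14}=0\).
Replace \(x_1,x_2\) by \(x_1/s,sx_2\), and let \(s\to0^+\). The
polynomial
\[
 b_\varnothing+b_{34}\eta+\zeta(b_{12}+b_{1234}\eta),
 \qquad \zeta=x_1x_2,\quad\eta=x_3x_4,
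\]
is Hurwitz stable. Here \(\zeta\) and \(\eta\) range over
\(\mathbb C\setminus(-\infty,0]\). So the rational function
\((b_\varnothing+b_{34}\eta)/(b_{12}+b_{1234}\eta)\) is real on an open
set, and must be constant. Thus
\(b_\varnothing b_{1234}=b_{12}b_{34}\).

The coefficients of \(\widehat f\) therefore form a weighting in the
positive reals, with distinguished element \(1\).
Theorem~\ref{thm:weighting} gives the last assertion. It also shows
that \(Q_G\) is Hurwitz stable for every prime induced subgraph \(G\)
of \(A^\sharp\).

\emph{Splits.}
We extend this to all induced subgraphs by induction. The polynomial
of a disconnected graph is the product over its components. For a
connected graph with a split, write \(Q_{G_1}=F_1(1+x_{v_2}r_1)\) and
\(Q_{G_2}=F_2(1+x_{v_1}r_2)\), where \(F_i=Q_{G[V_i]}\). Stability
gives \(\operatorname{Re}r_i\ge0\) on the product of right
half-planes. Since \(r_i>0\) at positive points, the minimum principle
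makes the inequality strict. By \eqref{eq:split},
\(Q_G=F_1F_2(1+r_1r_2)\), which does not vanish there. Finally, set
\(x_p=1\) in \(Q_{A^\sharp}\) to obtain \(Q_A\).
\end{proof}

\section{A linear system for bipartite graphs}\label{sec:linear}

\subsection{The system}

Let \(B\in\Ftwo^{R\times C}\), with \(R\) linearly ordered. For
\(w\in\Ftwo^R\) and \(u\in\Ftwo^C\), put
\[
 q_i=w_i(Bu)_i\quad(i\in R),\qquad q_j=u_j(B^Tw)_j\quad(j\in C).
\]
The unknowns are scalars \(s_{ij}\in\Ftwo\) and the coefficients of
multilinear polynomials \(h_e(w,u)\) of degree at most \(10\). We
require the identity of functions
\begin{equation}\label{eq:system}
 \sum_{j\in C}u_j\sum_{i<i'}B_{ij}B_{i'j}w_iw_{i'}
 +\sum_{i,j}s_{ij}w_iu_j=\sum_{e\in R\cup C}q_eh_e.
\end{equation}
Comparing the coefficients of multilinear monomials gives
\(O(N^{12})\) linear equations. If \(B_{ij}=0\), evaluation at the unit
vectors for \(i\) and \(j\) gives \(s_{ij}=0\). Let \(B^s\) be the
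integer matrix with entries \((-1)^{s_{ij}}B_{ij}\).

All \(q_e\) vanish exactly when the submatrix on the supports \(I,J\)
of \(w,u\) has even row and column sums. For even \(r\), we have
\(\binom r2\equiv r/2\pmod2\). So at such a point the left side of
\eqref{eq:system} is half the sum of the entries of \(B^s[I,J]\),
modulo \(2\).

We use two theorems of Camion. A \(\{0,\pm1\}\)-matrix is totally
unimodular if and only if every square submatrix with even row and
column sums has entry sum divisible by \(4\)
\cite[Theorem~19.3]{Schrijver}. Two totally unimodular signings of a
binary matrix differ by negating rows and columns
\cite[Section~10.1]{Oxley}. By the first theorem, every solution of
\eqref{eq:system} gives a totally unimodular \(B^s\).

In a totally unimodular matrix the divisibility also holds for
rectangular submatrices with even row and column sums. Indeed, by
Ghouila-Houri's criterion \cite[Theorem~19.3]{Schrijver}, their rows
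can be divided into two groups with equal sums, and that common sum is
even.

\subsection{Camion functions}

Let \(M\) be a binary matroid. For a cycle \(x\) and a cocycle \(c\),
put \(q_e=x_ec_e\). Call a function \(\beta(x,c)\) with values in
\(\Ftwo\) a Camion function if it is linear in \(x\) and
\[
 \beta(x,c+c')=\beta(x,c)+\beta(x,c')+\sum_ex_ec_ec'_e.
\]
Two Camion functions differ by a bilinear form, and adding a bilinear
form preserves the property. The cycles and cocycles of the matroid of
\([I\mid B]\) are \(x=(Bu,u)\) and \(c=(w,B^Tw)\). Direct expansion
shows that the left side of \eqref{eq:system} is a Camion function.
Hence every Camion function of this matroid has that form for some
\(s\).

\begin{lemma}\label{lem:camion}
Every regular matroid has a Camion function \(\sum_eq_eh_e\) in which
each \(h_e\) has degree at most \(10\).
\end{lemma}

\begin{proof}
\emph{Basic matroids.}
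Let \(M\) be graphic. Orient the graph, and write each cocycle \(c\) as
the coboundary of a vertex function \(\phi_c\) depending linearly on
\(c\). Put
\[
 \beta(x,c)=\sum_eq_e\,\phi_c(\operatorname{tail}e).
\]
The function \(\beta(x,c+c')+\beta(x,c)+\beta(x,c')\) differs from
\(\sum_ex_ec_ec'_e\) by the product of \(x\) with the coboundary of
\(\phi_c\phi_{c'}\). That product is zero, so \(\beta\) is a Camion
function.

If \(M\) is cographic, the same construction gives \(\beta^*\) with the
roles of \(x\) and \(c\) exchanged. Put \(\theta=\sum_{e<f}q_eq_f\).
Since cycles are orthogonal to cocycles, \(\theta\) has polarization
\(\sum_ex_ex'_ec_e\) in \(x\) and \(\sum_ex_ec_ec'_e\) in \(c\). Thus
\(\beta^*+\theta\) is a Camion function. In both cases the multipliers
\(h_e\) have degree at most \(2\).

For \(R_{10}\), take the left side \(\beta\) of \eqref{eq:system} for a
totally unimodular signing. It vanishes wherever all \(q_e\) vanish, so
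\[
 \beta=\sum_eq_e\,\beta\prod_{f<e}(1+q_f).
\]
The multipliers are functions of ten binary variables, and so have
degree at most \(10\).

\emph{Sums.}
Suppose that \(M\) is assembled from binary matroids \(M_v\) by sums
along the edges of a tree. The cycles of \(M\) are the restrictions of
families of cycles \(x^v\) that agree on shared elements. Taking
orthogonal complements gives the same description of the cocycles.
Choose such families \(x^v,c^v\) depending linearly on \(x,c\). If
\(\beta_v\) is a Camion function of \(M_v\), then
\begin{equation}\label{eq:sum}
 \beta(x,c)=\sum_v\beta_v(x^v,c^v)
\end{equation}
is a Camion function of \(M\), because each shared element contributes
twice. Let \(T\) be the set shared along a tree edge. Summing the
relations \(x^v\cdot c^v=0\) over one side of that edge shows that
\[
 \sigma_T=\sum_{z\in T}x_zc_z
\]
is a sum of functions \(q_e\) with \(e\in E(M)\).

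For a \(1\)-sum or a \(2\)-sum we have \(|T|\le1\), so \eqref{eq:sum}
preserves the bound on the degrees. By induction, we may assume that
\(M\) is \(3\)-connected and is not \(R_{10}\). By Seymour's theorem
\cite{Seymour}, in the form of \cite[Theorem~6]{AF}, \(M\) is assembled
along a tree from graphic and cographic matroids \(M_v\). Each tree
edge carries a \(3\)-sum of the two matroids at its ends. The shared
sets are pairwise disjoint, and each is a triangle of both matroids
containing it.

\emph{Triangles.}
Take \(\beta_v\) with multipliers of degree at most \(2\). Let \(T\) be
a shared triangle of \(M_v\), with indicator \(\chi_T\). Let
\(\nu(c)\) be \(1\) if \(c\) is nonzero on \(T\), and \(0\) otherwise.
Since \(c\) has even weight on \(T\), the function
\(\beta_v(\chi_T,c)+\nu(c)\) is linear in \(c\). It vanishes when \(c\)
is zero on \(T\), so it equals \(\sum_{z\in T}\varepsilon_zc_z\) for
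some constants \(\varepsilon_z\). Add
\(\sum_{z\in T}\varepsilon_zq_z\) to \(\beta_v\). Then
\(\beta_v(\chi_T,c)=\nu(c)\). The triangles are disjoint, so we can
make all these corrections at once. Adding \(\chi_T\) to the cycles at
both ends of its tree edge now leaves \eqref{eq:sum} unchanged.

Write \(T=\{1,2,3\}\). We may choose the linear families so that
\(x_3=0\) on every shared triangle. Then \(\sigma_T=x_1c_1+x_2c_2\).
Define cycles
\[
 y^v=x^v+\sum_T(x_1c_1)\chi_T,
\]
where the sum is over the shared triangles of \(M_v\). Their
coordinates have degree at most \(2\), and
\(\beta=\sum_v\beta_v(y^v,c^v)\). For \(e\in E(M)\) we have
\(y_ec_e=q_e\). On \(T\), the relation \(c_3=c_1+c_2\) gives
\[
 y_1c_1=0,\qquad y_2c_2=c_2\sigma_T,\qquad y_3c_3=(1+c_2)\sigma_T.
\]
Each multiplier of \(\beta_v\) has degree at most \(4\) after the
substitution. Hence \(\beta=\sum_{e\in E(M)}q_eh_e\), with every
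\(h_e\) of degree at most \(5\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We have seen that each solution of \eqref{eq:system} gives a totally
unimodular signing. Conversely, suppose that \(B\) has such a signing.
The matroid of \([I\mid B]\) is regular, so Lemma~\ref{lem:camion}
gives a solution. Negating the row or column \(e\) of \(B^s\) adds
\(q_e\) to the left side of \eqref{eq:system}, which is compensated by
adding \(1\) to \(h_e\). By Camion's uniqueness theorem, every totally
unimodular signing therefore occurs.

Each coefficient of the system is a sum of products of boundedly many
entries of \(B\). Over a finite field, one can find a column basis of
a matrix, decide whether a linear system is solvable, and find a
solution, all in deterministic \(\mathrm{NC}^2\) \cite{BGH,Mulmuley}.
To test an integer matrix, check that its entries lie in
\(\{0,\pm1\}\) and fix \(s\) to its signs. To test a binary matroid,
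pass to the form \([I\mid B]\) and leave \(s\) free.
\end{proof}

\begin{corollary}\label{cor:parallel}
Let \(A\) be a symmetric binary matrix with diagonal \(t\), and suppose
that the graph of \(A+tt^T\) is bipartite. In deterministic
\(\mathrm{NC}^2\), one can decide whether \(A\) has a real detector and
construct one if it exists.
\end{corollary}

\begin{proof}
Let \(B\in\Ftwo^{R\times C}\) be the biadjacency matrix. Form \(B_1\)
by adding the row \(t[C]^T\), and \(B_2\) by adding the column
\(t[R]\). A signing \(L\) of \(A^\sharp\) corresponds to signings of
\(B_1\) and \(B_2\) that agree on \(B\). Up to sign, the nonzero
principal Pfaffians of \(L\) are the nonzero minors of these two signed
matrices. Solve their two systems together, identifying the unknown
signs on \(B\). Equation~\eqref{eq:border} turns a solution into a
detector.
\end{proof}

\section{Application to ribbon bouquets}\label{sec:bouquets}

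The quasi-trees of a ribbon bouquet are the sets \(X\) with
\(\det_2A[X]=1\), where \(A\) is its framed intersection matrix
\cite[Proposition~2.21]{DK}. Theorems~\ref{thm:main}
and~\ref{thm:stable} therefore give the following result.

\begin{corollary}
Let \(\mathbb B\) be a ribbon bouquet.
\begin{enumerate}
\item Suppose that, over some field of characteristic other than two,
 the quasi-trees of \(\mathbb B\) index exactly the nonsingular
 principal submatrices of a matrix \(K+uu^T\) with \(K\)
 skew-symmetric. Then an integer matrix \(M\) detects \(\mathbb B\),
 and \(\det(I+M)\) is the number of its quasi-trees.
\item If some choice of positive weights on the quasi-trees gives a
 Hurwitz stable generating polynomial, then the unweighted polynomial
 is Hurwitz stable.
\end{enumerate}
\end{corollary}

In particular, no choice of positive weights makes the unstable
examples of \cite[Section~5.1]{DK} stable.

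\section{Two remaining questions}\label{sec:questions}

Deng and Zhang asked whether Hurwitz stability of \(Q_A\) implies that
\(A\) has a real detector \cite[Question~1]{DZ}. By
Theorems~\ref{thm:main} and~\ref{thm:stable}, their question is
equivalent to the following one.

\begin{question}
If a binary even delta-matroid is the support of a Hurwitz stable
polynomial with nonnegative coefficients, must it be orientable?
\end{question}

For a general graph, the linear system supplied by
Theorem~\ref{thm:main} has exponential size.

\begin{question}
Is there an explicit linear system of polynomial size, extending
\eqref{eq:system}, that is solvable exactly when a given graph has a PU
signing?
\end{question}

\end{document}
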